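\documentclass[pagesize]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pres}{\mathfrak{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Xs}{X^q_{\mathrm{s}}}
\newcommand{\Xp}{X^q_{\mathrm{pres}}}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{An elementary proof of maximal regularity for the time-periodic
Stokes and Oseen systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyed's theorem on maximal $L^q$-regularity of the time-periodic, linearized
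Navier-Stokes system in $\R^n$ is proved without multiplier theorems,
transference or singular integrals. One scalar inequality is derived from
Plancherel's theorem and a decomposition of Brezis-Strauss type. The estimates
of the oscillatory part, the steady-state part and the pressure all follow from
it. The dependence of the constants on the period and the drift is explicit.
\end{abstract}

\section{Introduction}

Let $n\geq2$, $\lambda\in\R$ and $T>0$. This paper is concerned with the system
\begin{align}\label{system}
\left\{\begin{aligned}
&\partial_tu-\Delta u-\lambda\partial_1u+\nabla\pres=f&&\text{in }\R^n\times\R,\\
&\Div u=0&&\text{in }\R^n\times\R,
\end{aligned}\right.
\end{align}
in which the velocity $u$, the pressure $\pres$ and the force $f$ have period
$T$ in time. It comprises the Stokes ($\lambda=0$) and the Oseen
($\lambda\neq0$) linearization of the Navier-Stokes equations. \textsc{Kyed}
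\cite{Kyed} found a Banach space of pairs $(u,\pres)$ that corresponds
isomorphically, through \eqref{system}, to the forces in $L^q$. Our goal is a
short proof of this result from basic facts on Sobolev spaces.

The proof in \cite{Kyed} draws on three separate theories. The part of $u$ with
time-average zero is estimated by Fourier analysis on the group
$\R^n\times\R/T\Z$, the transference principle of \textsc{de Leeuw} and of
\textsc{Edwards} and \textsc{Gaudry}, and the Marcinkiewicz multiplier theorem.
For the time-average of $u$, the steady-state Stokes and Oseen theory is quoted
from \textsc{Galdi} \cite{GaldiBook}. The pressure is treated with Riesz
transforms and Riesz potentials. The other approaches to time-periodic
$L^q$-estimates known to us either rest on multiplier theorems as well
\cite{ArendtBu,EKS,KyedSauer}, or start from maximal regularity of the
initial-value problem, as is done for bounded domains in
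\cite{GaldiCylinder,GaldiKyed}.

We shall use none of these results. With $A:=\partial_t-\Delta-\lambda\partial_1$,
everything is deduced from the inequality
\begin{align}\label{key}
\norm{\nabla^2u}_q+\norm{(\partial_t-\lambda\partial_1)u}_q\leq C(n,q)\,\norm{Au}_q
\end{align}
for smooth, periodic, scalar functions. If $u$ has time-average zero,
Poincar\'e's inequality in time and Taylor's formula separate $\partial_tu$ from
$\lambda\partial_1u$. If $u$ is independent of time, \eqref{key} and two
inequalities of Sobolev type give the steady-state estimates. The
time-independent case with $\lambda=0$ also controls the pressure.

To prove \eqref{key}, we split $u$ into a function that vanishes outside a set
of controlled measure and a function to which the $L^2$-estimate applies. This
idea is not ours. The splitting goes back to \textsc{Brezis} and
\textsc{Strauss} \cite{BrezisStrauss}. \textsc{Ouyang}, \textsc{Spector} and
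\textsc{Stockdale} \cite{OSS} showed that a splitting of this kind can replace
the Calder\'on-Zygmund decomposition, and their method was extended by
\textsc{Chen}, \textsc{Jiang}, \textsc{Li} and \textsc{Li} \cite{CJLL} and by
\textsc{Ouhabaz} \cite{Ouhabaz}. Closest to our argument is the work of
\textsc{Ba\~nuelos}, \textsc{Hormozi} and \textsc{Volberg}
\cite[Theorem 2.1 and Section 3.2]{BHV}. Their weak-type principle for generators
of positive contraction semigroups would also yield \eqref{key}, after
interpolation and duality, and we use the same fixed-point construction. In our
situation, however, one energy inequality takes the place of the $L^1$-theory and
the comparison arguments, and the complete proof of \eqref{key} fills about a
page. This shortening and the reduction of the whole theorem to \eqref{key} are
what the present paper adds.

\section{Statement of main result}

Put $G:=\R^n\times\R/T\Z$, with the measure $\frac1T\dd x\dd t$. A function on $G$
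is the same thing as a $T$-periodic function on $\R^n\times\R$, and derivatives
and equations are meant in the sense of distributions on $\R^n\times\R$. Functions
on $\R^n$ are viewed as time-independent functions on $G$, which does not change
their $L^q$-norms. The projections
\begin{align*}
\cP u(x):=\frac1T\int_0^Tu(x,t)\dd t,\qquad \cP_\bot u:=u-\cP u
\end{align*}
commute with derivatives and have norm at most $1$ and $2$ on $L^q(G)$.

For $q\in(1,\infty)$, let $W^{2,1,q}(G)$ be the Sobolev space with norm
\begin{align*}
\norm{u}_{2,1,q}:=\norm{u}_q+\norm{\nabla u}_q+\norm{\nabla^2u}_q+\norm{\partial_tu}_q.
\end{align*}
Let $W^{2,1,q}_\sigma(G)$ be the closure in this norm of the solenoidal fields in
$C_0^\infty(G)^n$, and put
\begin{align*}
W^{2,1,q}_{\sigma,\bot}(G)&:=\{u\in W^{2,1,q}_\sigma(G)\mid\cP u=0\},\\
L^q_{\sigma,\bot}(G)&:=\{f\in L^q(G)^n\mid\Div f=0,\ \cP f=0\}.
\end{align*}
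The first theorem is \cite[Theorem 2.1]{Kyed}, together with an explicit form of
the polynomial bound in \cite[Theorem 4.8]{Kyed}.

\begin{thm}\label{thmOsc}
Let $q\in(1,\infty)$. Then $A:W^{2,1,q}_{\sigma,\bot}(G)\to L^q_{\sigma,\bot}(G)$
is a homeomorphism. Thus for $f\in L^q_{\sigma,\bot}(G)$ exactly one
$u\in W^{2,1,q}_{\sigma,\bot}(G)$ solves \eqref{system} with $\pres=0$. It satisfies
\begin{align}\label{estOsc}
\norm{u}_{2,1,q}\leq C(n,q)\,(1+T)(1+\lambda^2T)\,\norm{f}_q.
\end{align}
\end{thm}

For general forces, the norm of the steady-state part depends on which of the
following cases is at hand.
\begin{itemize}
\item[(a)] If $n\geq3$, $\lambda=0$ and $1<q<\frac n2$, then
\[
\norm{v}_{\Xs}:=\norm{v}_{\frac{nq}{n-2q}}+\norm{\nabla v}_{\frac{nq}{n-q}}
+\norm{\nabla^2v}_q.
\]
\item[(b)] If $n\geq3$, $\lambda\neq0$ and $1<q<\frac{n+1}2$, then
\[
\norm{v}_{\Xs}:=|\lambda|^{\frac2{n+1}}\norm{v}_{\frac{(n+1)q}{n+1-2q}}
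+|\lambda|^{\frac1{n+1}}\norm{\nabla v}_{\frac{(n+1)q}{n+1-q}}
+|\lambda|\norm{\partial_1v}_q+\norm{\nabla^2v}_q.
\]
\item[(c)] If $n=2$, $\lambda\neq0$ and $1<q<\frac32$, then $\norm{v}_{\Xs}$ is the
expression in (b) plus
\[
|\lambda|\norm{\nabla v_2}_q+|\lambda|\norm{v_2}_{\frac{2q}{2-q}}.
\]
\end{itemize}
The solenoidal $v\in L^1_{loc}(\R^n)^n$ with finite norm form a Banach space
$\Xs(\R^n)$. In all three cases $q<n$, and $\Xp(G)$ denotes the Banach space of
all $\pres\in L^1_{loc}(G)$ with
\begin{align*}
\norm{\pres}_{\Xp}:=\bigg(\frac1T\int_0^T\norm{\pres(\cdot,t)}_{\frac{nq}{n-q}}^q\dd t
+\norm{\nabla\pres}_q^q\bigg)^{1/q}<\infty.
\end{align*}
The second theorem is \cite[Theorem 2.2]{Kyed}, again with explicit dependence on
$\lambda$ and $T$.

\begin{thm}\label{thmFull}
Assume \textup{(a)}, \textup{(b)} or \textup{(c)}, and let $f\in L^q(G)^n$. There is
exactly one triple
\[
(v,w,\pres)\in\Xs(\R^n)\times W^{2,1,q}_{\sigma,\bot}(G)\times\Xp(G)
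\]
such that $u=v+w$ and $\pres$ solve \eqref{system}. It satisfies
\begin{align}\label{estFull}
\norm{v}_{\Xs}+\frac{\norm{w}_{2,1,q}}{(1+T)(1+\lambda^2T)}+\norm{\pres}_{\Xp}
\leq C(n,q)\,\norm{f}_q.
\end{align}
\end{thm}

\section{Notation and standard facts}

The operators $\nabla$, $\Delta$ and $\Div$ refer to $x$ alone. We write $|\cdot|$
for the Euclidean norm of a vector or tensor and for the measure of a subset of
$G$. Functions are real, apart from Fourier coefficients and transforms. The
letter $C$ stands for constants that depend only on $n$ and the Lebesgue
exponents involved, never on $\lambda$ or $T$.

Besides the theorems of Plancherel and Rellich and the chain rule, we use that
the gradient of a function $h\in W^{1,1}_{loc}(\R^n)$ vanishes almost everywhere on
$\{h=0\}$; see \cite[Lemma 7.7]{GT}. Applied to $w(\cdot,t)$ and then to
$\partial_jw(\cdot,t)$, this gives
\begin{align}\label{locality}
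\nabla^2w=0\quad\text{a.e.\ on }\{w=0\}\qquad\text{for all }w\in W^{2,1,2}(G).
\end{align}

For Theorem \ref{thmFull} we also need two inequalities for Schwartz functions
$v$ on $\R^n$, with all exponents in $(1,\infty)$:
\begin{align}
\norm{\nabla v}_r^2&\leq C\,\norm{v}_s\norm{\nabla^2v}_q
&&\text{if }\ \frac2r=\frac1s+\frac1q,\label{GN}\\
\norm{v}_s^n&\leq C\prod_{j=1}^n\norm{\partial_jv}_{p_j}
&&\text{if }\ \frac ns=\sum_{j=1}^n\frac1{p_j}-1.\label{Sob}
\end{align}
The first is the Gagliardo-Nirenberg inequality \cite{Nirenberg}. The second is
Sobolev's inequality in the form of \textsc{Troisi} \cite{Troisi}, and the usual
proof for equal $p_j$ covers it. Indeed, the numbers $\gamma_j:=1+s(1-1/p_j)$ add
up to $(n-1)s$, and
$|v|^{\gamma_j}\leq\gamma_j\int_\R|v|^{\gamma_j-1}|\partial_jv|\dd x_j$. The
Loomis-Whitney and H\"older inequalities therefore give
$\norm{v}_s^{(n-1)s}\leq\prod_j\gamma_j\norm{v}_s^{\gamma_j-1}\norm{\partial_jv}_{p_j}$,
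which is \eqref{Sob}.

\section{The scalar inequality}

\subsection{Test functions}

We work with a periodic version of a familiar class of test functions. Let $\cZ$
consist of all real functions that are finite sums
\begin{align*}
\sum_k\varphi_k(x)\,\mathrm{e}^{2\pi ikt/T}\qquad\text{with }
k\in\Z,\quad\widehat{\varphi_k}\in C_0^\infty(\R^n\setminus\{0\}).
\end{align*}
This class is invariant under derivatives, under $\cP$, and under the reflection
$(x,t)\mapsto(-x,-t)$. The operator $A$ multiplies $\widehat{\varphi_k}$ by
\begin{align*}
a(\xi,k):=|\xi|^2+i\Big(\frac{2\pi k}T-\lambda\xi_1\Big),
\end{align*}
which has no zero with $\xi\neq0$. Hence $A$ is a bijection of $\cZ$. So are
$\Delta$ and the formal adjoint $A^*:=-\partial_t-\Delta+\lambda\partial_1$. The
inverses commute with derivatives and with $\cP$.

\begin{lem}\label{lemZ}
Let $q\in(1,\infty)$.
\begin{itemize}
\item[\textup{(i)}] $\cZ$ is dense in $L^q(G)$.
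\item[\textup{(ii)}] If $h\in L^q(G)$ satisfies $Ah=0$ or $\Delta h=0$, then $h=0$.
\item[\textup{(iii)}] Every solenoidal $u\in\cZ^n$ belongs to $W^{2,1,q}_\sigma(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $h\in L^r(G)$, $1<r<\infty$, annihilates $\cZ$. Each Fourier coefficient of
$h$ with respect to $t$ lies in $L^r(\R^n)$ and has its Fourier transform supported
in $\{0\}$. It is thus a polynomial in $L^r(\R^n)$, hence zero. So $h=0$. For
$r=q'$ this proves (i). For $r=q$ it proves (ii), because there $h$ annihilates
$A^*\cZ=\cZ$ or $\Delta\cZ=\cZ$.

In (iii), the matrix $b_{ij}:=\Delta^{-1}(\partial_ju_i-\partial_iu_j)\in\cZ$ is
skew-symmetric and $u_i=\sum_j\partial_jb_{ij}$. Take $\chi\in C_0^\infty(\R^n)$
equal to $1$ near $0$. The fields with components
$\sum_j\partial_j\big(\chi(x/R)\,b_{ij}\big)$ are solenoidal, lie in
$C_0^\infty(G)^n$, and tend to $u$ in $W^{2,1,q}(G)$ as $R\to\infty$.
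\end{proof}

\subsection{Decomposition of the data}

Let $\delta>0$. Then $|a(\xi,k)+\delta|\geq|\xi|^2+\delta$, and for fixed
$\delta,\lambda,T$ the left-hand side is comparable to $1+|\xi|^2+|k|$. By
Plancherel's theorem, $A+\delta:W^{2,1,2}(G)\to L^2(G)$ is an isomorphism and
\begin{align}\label{L2}
\delta\norm{w}_2\leq\norm{(A+\delta)w}_2,\qquad
\norm{\nabla^2w}_2\leq\norm{(A+\delta)w}_2.
\end{align}
The next lemma is an $L^2$-version of the decomposition in
\cite{BrezisStrauss,BHV}.

\begin{lem}\label{lemDec}
Let $f\in L^2(G)$ and $\delta,\tau>0$. Put
$M(\tau):=\int_G\min\{f^2,2\tau|f|\}$. There are $w\in W^{2,1,2}(G)$ and
$g\in L^2(G)$ with
\begin{align*}
f=(A+\delta)w+g,\qquad\norm{g}_2^2\leq M(\tau),\qquad
\tau^2\,|\{w\neq0\}|\leq M(\tau).
\end{align*}
\end{lem}

\begin{proof}
Let $\beta(y):=\tau\tanh(y/\tau)$ and $m\in\N$. Since $\beta(0)=0$ and
$0\leq\beta'\leq1$, it follows from \eqref{L2} that
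\begin{align*}
w\mapsto(A+\delta+m)^{-1}\big(f+mw-\beta(mw)\big)
\end{align*}
is a contraction of $L^2(G)$ with constant $m/(m+\delta)$. Its fixed point $w_m$
lies in $W^{2,1,2}(G)$ and satisfies
\begin{align}\label{penal}
(A+\delta)w_m=f-g_m,\qquad g_m:=\beta(mw_m).
\end{align}
Multiply \eqref{penal} by $g_m$ and integrate over $G$. With
$B(y):=\int_0^y\beta$, the terms $g_m\partial_tw_m$ and $g_m\partial_1w_m$ are
derivatives of $B(mw_m)/m\in W^{1,1}(G)$, so their integrals vanish. What remains
is
\begin{align*}
\int_Gg_m(f-g_m)=\int_G\big(m\beta'(mw_m)|\nabla w_m|^2+\delta g_mw_m\big)\geq0.
\end{align*}
Adding twice this quantity to $\norm{g_m}_2^2$, we find
\begin{align}\label{gm}
\norm{g_m}_2^2\leq\int_G(2fg_m-g_m^2)\leq M(\tau),
\end{align}
because the integrand is at most $f^2$ and, as $|g_m|\leq\tau$, at most $2\tau|f|$.

Along a subsequence, $g_m$ converges weakly in $L^2(G)$ to some $g$ with
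$\norm{g}_2^2\leq M(\tau)$. By \eqref{penal}, $w_m$ then converges weakly in
$W^{2,1,2}(G)$ to $w:=(A+\delta)^{-1}(f-g)$. By Rellich's theorem, a further
subsequence converges almost everywhere. Along it
$|g_m|=|\beta(mw_m)|\to\tau$ almost everywhere on $\{w\neq0\}$. Fatou's lemma and
\eqref{gm} now give $\tau^2|\{w\neq0\}|\leq M(\tau)$.
\end{proof}

\subsection{Second-order derivatives}

\begin{lem}\label{lemKey}
Inequality \eqref{key} holds for all $q\in(1,\infty)$ and $u\in\cZ$.
\end{lem}

\begin{proof}
As $(\partial_t-\lambda\partial_1)u=Au+\Delta u$, only $\nabla^2u$ has to be
estimated. For $q=2$, let $\delta\to0$ in \eqref{L2}.

Let $q<2$. Fix $\delta>0$, put $f:=(A+\delta)u$, and for $\tau>0$ take $w$ and $g$
from Lemma \ref{lemDec}. Then $(A+\delta)(u-w)=g$, so
$\norm{\nabla^2(u-w)}_2^2\leq M(\tau)$ by \eqref{L2}. From \eqref{locality} and
Chebyshev's inequality we obtain
\begin{align*}
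|\{|\nabla^2u|>\tau\}|\leq|\{w\neq0\}|+|\{|\nabla^2(u-w)|>\tau\}|
\leq2\tau^{-2}M(\tau).
\end{align*}
Integration against $q\tau^{q-1}\dd\tau$ yields
\begin{align*}
\norm{\nabla^2u}_q^q
\leq2q\int_G\bigg(\int_0^{|f|/2}2|f|\tau^{q-2}\dd\tau
+\int_{|f|/2}^\infty f^2\tau^{q-3}\dd\tau\bigg)
=\frac{2^{3-q}q}{(q-1)(2-q)}\norm{f}_q^q.
\end{align*}
Now let $\delta\to0$.

Let $q>2$. The reflection $(x,t)\mapsto(-x,-t)$ turns $A$ into $A^*$, so the
estimate just proved holds for $A^*$ and the exponent $q'$. For $\varphi\in\cZ$ we
thus have
\begin{align*}
\bigg|\int_G\partial_i\partial_ju\,A^*\varphi\bigg|
=\bigg|\int_GAu\,\partial_i\partial_j\varphi\bigg|
\leq C\,\norm{Au}_q\norm{A^*\varphi}_{q'}.
\end{align*}
Since $A^*\cZ=\cZ$ is dense in $L^{q'}(G)$, the lemma follows.
\end{proof}

\section{Proof of main theorems}

For $f\in\cZ^n$ the system is solved by
\begin{align}\label{solution}
\pres:=\Delta^{-1}\Div f,\qquad v:=A^{-1}\cP(f-\nabla\pres),\qquad
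w:=A^{-1}\cP_\bot(f-\nabla\pres)
\end{align}
and $u:=v+w$. These functions depend linearly on $f$ and have their components in
$\cZ$. Both $v$ and $w$ are solenoidal, $v$ is independent of time, and $\cP w=0$.
In particular, $w\in W^{2,1,q}_{\sigma,\bot}(G)$ by Lemma \ref{lemZ}(iii). We shall
estimate each of the three functions by \eqref{key} and then pass to the limit.

\begin{lem}\label{lemPres}
Let $q\in(1,\infty)$, $f\in\cZ^n$ and $\pres=\Delta^{-1}\Div f$. Then
$\norm{\nabla\pres}_q\leq C\norm{f}_q$. If $q<n$, then also
$\norm{\pres}_{\Xp}\leq C\norm{f}_q$.
\end{lem}

\begin{proof}
Fix $t$ and regard $\Delta^{-1}f(\cdot,t)$ as a time-independent element of
$\cZ^n$. Inequality \eqref{key} with $\lambda=0$ gives
$\norm{\nabla\pres(\cdot,t)}_q\leq C\norm{f(\cdot,t)}_q$. If $q<n$, Sobolev's
inequality gives the same bound for $\norm{\pres(\cdot,t)}_{nq/(n-q)}$. Take $q$-th
powers and integrate in $t$.
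\end{proof}

\begin{lem}\label{lemOsc}
Let $q\in(1,\infty)$ and $w\in\cZ$ with $\cP w=0$. Then
\[
\norm{w}_{2,1,q}\leq C\,(1+T)(1+\lambda^2T)\,\norm{Aw}_q.
\]
\end{lem}

\begin{proof}
Since $\cP w=0$, integration by parts shows
$w(x,t)=\frac1T\int_0^Ts\,\partial_tw(x,t+s)\dd s$. This identity, and Taylor's
formula in $x_j$ with step $h>0$, give
\begin{align}\label{elementary}
\norm{w}_q\leq\frac T2\norm{\partial_tw}_q,\qquad
\norm{\partial_jw}_q\leq\frac2h\norm{w}_q+\frac h2\norm{\nabla^2w}_q.
\end{align}
With $h=2|\lambda|T$ we deduce
\[
|\lambda|\norm{\partial_1w}_q\leq\frac12\norm{\partial_tw}_q
+\lambda^2T\norm{\nabla^2w}_q,
\]
which is also true for $\lambda=0$. By the triangle inequality and \eqref{key},
\begin{align}\label{timeDer}
\norm{\partial_tw}_q\leq2\norm{(\partial_t-\lambda\partial_1)w}_q
+2\lambda^2T\norm{\nabla^2w}_q\leq C\,(1+\lambda^2T)\norm{Aw}_q.
\end{align}
The remaining terms of the norm are bounded by \eqref{key} and by
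\eqref{elementary} with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOsc}]
The operator $A$ maps $W^{2,1,q}_{\sigma,\bot}(G)$ boundedly into
$L^q_{\sigma,\bot}(G)$, and it is injective by Lemma \ref{lemZ}(ii). Given
$f\in L^q_{\sigma,\bot}(G)$, choose $f_m\in\cZ^n$ with $f_m\to f$ in $L^q(G)^n$, and
define $\pres_m$ and $w_m$ by \eqref{solution}. By Lemma \ref{lemPres},
$\nabla\pres_m$ converges in $L^q(G)^n$ to some $h$. In the sense of distributions,
\[
\Delta h=\lim_{m\to\infty}\nabla\Div f_m=\nabla\Div f=0,
\]
so $h=0$ by Lemma \ref{lemZ}(ii). Hence $Aw_m=\cP_\bot(f_m-\nabla\pres_m)\to f$ in
$L^q(G)^n$. By Lemma \ref{lemOsc}, $(w_m)$ is a Cauchy sequence in
$W^{2,1,q}_{\sigma,\bot}(G)$, and its limit $u$ satisfies $Au=f$ and \eqref{estOsc}.
\end{proof}

\begin{rem}
The growth in $\lambda^2T$ in \eqref{timeDer} does occur. For $\lambda\neq0$ and
$0\neq\chi\in C_0^\infty(\R^n)$, put
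$\psi_R:=\chi(x/R)\sin\big(\frac{2\pi}T(t+x_1/\lambda)\big)$ and
$u_R:=(-\partial_2\psi_R,\partial_1\psi_R,0,\dots,0)\in W^{2,1,q}_{\sigma,\bot}(G)$.
The sine is annihilated by $\partial_t-\lambda\partial_1$, and each derivative of
the cut-off gains a factor $1/R$. Thus
$\norm{\partial_tu_R}_q/\norm{Au_R}_q\to\lambda^2T/(2\pi)$ as $R\to\infty$.
\end{rem}

For the second theorem, the steady-state part remains to be estimated.

\begin{lem}\label{lemSteady}
Assume \textup{(a)}, \textup{(b)} or \textup{(c)}. If $v\in\cZ^n$ is solenoidal and
independent of time, then $\norm{v}_{\Xs}\leq C\norm{Av}_q$.
\end{lem}

\begin{proof}
Put $N:=\norm{Av}_q$. As $\partial_tv=0$, inequality \eqref{key} reads
\begin{align}\label{keySteady}
\norm{\nabla^2v}_q+|\lambda|\norm{\partial_1v}_q\leq CN.
\end{align}
In case (a), two applications of Sobolev's inequality complete the proof.

In cases (b) and (c), the exponents $s$ of $v$ and $r$ of $\nabla v$ in the norm
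are given by $\frac1s=\frac1q-\frac2{n+1}$ and $\frac1r=\frac1q-\frac1{n+1}$. They
satisfy
\[
\frac2r=\frac1s+\frac1q,\qquad\frac ns=\frac1q+\frac{n-1}r-1.
\]
We apply \eqref{GN}, and \eqref{Sob} with $p_1=q$ and $p_2=\dots=p_n=r$, to the
components of $v$. Together with \eqref{keySteady}, this gives
\begin{align*}
\norm{\nabla v}_r^2\leq CN\norm{v}_s,\qquad
|\lambda|\norm{v}_s^n\leq CN\norm{\nabla v}_r^{n-1}.
\end{align*}
All these norms are finite. Inserting the first inequality into the second, we get
$|\lambda|^{2/(n+1)}\norm{v}_s\leq CN$, and the first then gives
$|\lambda|^{1/(n+1)}\norm{\nabla v}_r\leq CN$. This settles (b). In case (c),
$\Div v=0$ means $\nabla v_2=(\partial_1v_2,-\partial_1v_1)$. The two additional
terms are therefore bounded by \eqref{keySteady} and Sobolev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFull}]
For $f\in\cZ^n$, Lemmas \ref{lemPres}, \ref{lemOsc} and \ref{lemSteady} show that
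the triple \eqref{solution} satisfies \eqref{estFull}. By Lemma \ref{lemZ}(i), the
linear map $f\mapsto(v,w,\pres)$ extends to a map
\[
L^q(G)^n\to\Xs(\R^n)\times W^{2,1,q}_{\sigma,\bot}(G)\times\Xp(G)
\]
with the same bound. Convergence in each of these spaces implies convergence in
the sense of distributions, so \eqref{system} is preserved.

For uniqueness, let $(v,w,\pres)$ be a solution in this class with $f=0$. The
divergence of the first equation in \eqref{system} is $\Delta\pres=0$. Lemma
\ref{lemZ}(ii), applied to $\partial_j\pres\in L^q(G)$, gives $\nabla\pres=0$. Since
$\pres(\cdot,t)\in L^{nq/(n-q)}(\R^n)$ for almost every $t$, we have $\pres=0$. Thus
$Av+Aw=0$. The first term is independent of time and the second has time-average
zero, so both vanish. Finally, $w\in L^q(G)^n$ and $v\in L^s(G)^n$ for some
$s\in(1,\infty)$, and Lemma \ref{lemZ}(ii) gives $v=w=0$.
\end{proof}

\end{document}
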